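# Faster Total Least Squares Regression by Multilevel Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Total least squares asks for the smallest Frobenius-norm change to $A\in\mathbb R^{m\times n}$ and $B\in\mathbb R^{m\times d}$ that makes $AX=B$ solvable. Diao, Song, Woodruff and Yang found a $(1+\epsilon)$-approximate solution, up to a small additive error, in time $\tilde O(\mathrm{nnz}(A)+\mathrm{nnz}(B))+d\cdot\mathrm{poly}(n/\epsilon)$. We achieve purely relative error, whenever the optimum is nonzero, in time
$$\tilde O\Big(\mathrm{nnz}(A)+\mathrm{nnz}(B)+n^\omega+\min(n,d)^{\omega-2}\big(n^2/\epsilon^2+nd/\epsilon\big)\Big),$$
where $\omega$ is the matrix multiplication exponent. We also show that the optimal dimension of a linear sketch for the problem is $\tilde\Theta(n^2/\epsilon^2+nd/\epsilon)$. The main tool is a multilevel sampling scheme in which no submatrix is both very tall and very wide. It also improves the additive $\mathrm{poly}(n/\epsilon)$ term in input sparsity rank-$n$ approximation to $n^\omega/\epsilon^2$.

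## 1 Introduction

Least squares regression attributes all the error in $AX\approx B$ to $B$. Total least squares (TLS) allows errors in $A$ as well. Geometrically, it fits an $n$-dimensional subspace to the rows of $C=[A,B]$, measuring distance orthogonally. Its optimal cost is therefore that of the best rank-$n$ approximation to $C$.

Diao, Song, Woodruff and Yang [DSWY19] observed that $X$ can be found without writing down this approximation. Their running time is $\tilde O(\mathrm{nnz}(C))+d\cdot\mathrm{poly}(n/\epsilon)$. The best bounds we know for the polynomial come from general sketching results.

For $d\le n$, one can solve the problem exactly on a $(1\pm\epsilon)$ subspace embedding of $C$; see [NP22]. This takes $\tilde O(\mathrm{nnz}(C)+n^\omega/\epsilon^2)$ time. Iterative methods can be faster when there is a spectral gap [GHJ+16, EPN26]. We assume no gap.

For $d>n$, one can sample $\tilde O(n/\epsilon^2)$ rows [CMM17], but the dependence on $d$ is then $d/\epsilon^2$. Sketching on both sides reduces this to $d/\epsilon$ [CW13, BWZ16, ACW17]. The algorithm of Chepurko, Clarkson, Kacham and Woodruff [CCKW22] has the terms $dn^{\omega-1}/\epsilon+\mathrm{poly}(n/\epsilon)$. The second term pays for a dense core problem. In the two-sided algorithms we know, the core has at least $n^2/\epsilon^3$ entries: it needs $n/\epsilon$ directions to contain a good solution, and $n/\epsilon^2$ samples to identify that solution.[^1]

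[^1]: For $d=1$, the pseudocode of [DSWY19] uses only $\tilde O(n/\epsilon)$ sampled rows. Its analysis needs this sample to preserve all costs up to $1\pm\epsilon$, which takes order $n/\epsilon^2$ rows. This affects only the unspecified polynomial in their theorem.

### 1.1 Our Contributions

We show that the two sizes need not be multiplied. Our main result, Theorem 3.10, gives the following terms in addition to $\mathrm{nnz}(C)$, up to logarithmic factors.

| Regime | Previous | This paper |
|---|---|---|
| $d=1$ | $n^\omega/\epsilon^2$ | $n^\omega+n^2/\epsilon^2$ |
| $d\le n$ | $n^\omega/\epsilon^2$ | $n^\omega+n^2d^{\omega-2}/\epsilon^2$ |
| $d>n$ | $dn^{\omega-1}/\epsilon+\mathrm{poly}(n/\epsilon)$ | $dn^{\omega-1}/\epsilon+n^\omega/\epsilon^2$ |

Theorem 4.1 shows that $\tilde\Theta(n^2/\epsilon^2+nd/\epsilon)$ linear measurements of $C$ are necessary and sufficient. This determines the additive term left as $\mathrm{poly}(n/\epsilon)$ in the one-pass sketch of [BWZ16]. Apart from reading the input and one $n^\omega$ term, our running time is the cost of multiplying a matrix of this optimal size by $\min(n,d)$ vectors.

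The new idea is needed for $d>n$. We represent a matrix by a sequence of row-sparse approximations whose successive differences shrink. A difference with many nonzero rows is small, so its image under $C$ can be sampled coarsely. Consequently, we only use submatrices of $C$ whose *area* is $\tilde O(n^2/\epsilon^2)$. We obtain a small generalized eigenvalue problem at a range of accuracies, and we solve it using mostly the cheap ones.

The telescoping comes from multilevel Monte Carlo [Gil08] and sparse grids [Smo63], and its recursive use resembles multilevel Picard iteration [EHJK19]. A different multilevel estimator for least squares is studied in [HGN26]. Our eigensolver follows [GHJ+16] and especially [JS19] in combining rational filters with variance-reduced linear solves. The case $d\le n$ is a fairly direct combination of this solver with preconditioning. We also use regularized Nyström approximation [AM15] and the power method on a sketch; see [CD26].

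Our optimality claim concerns linear sketches, and we prove no lower bound on running time. Like [DSWY19], and unlike [CW13, CCKW22], we allow logarithmic factors on $\mathrm{nnz}(C)$.

**Notation.** Let $N=n+d$ and $M=C^\top C$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$. Let $P_*$ project onto a top $n$-dimensional eigenspace of $M$. For $x>0$, put $K_x=M(M+xI)^{-1}$. We write $\|\cdot\|$ for the operator norm. The symbols $\lesssim$ and $\asymp$ hide absolute constants, and $\tilde O$ hides powers of $\log(mN/\epsilon)$. A bare "poly" is a fixed polynomial in $mN/\epsilon$, and "with high probability" means $1-1/\mathrm{poly}$. Appendix A states the sketching results we use.

## 2 Problem Formulation

**Definition 2.1 (Cost).** For $X\in\mathbb R^{n\times d}$, let
$$\mathrm{cost}(X)=\min_{\hat A}\|[\hat A,\hat AX]-C\|_F^2=\|(AX-B)(I+X^\top X)^{-1/2}\|_F^2 .$$
Let $\mathrm{OPT}=\min_{\mathrm{rank}(C')\le n}\|C'-C\|_F$ and $\Delta=\mathrm{OPT}^2=\sum_{i>n}\lambda_i$.

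**Definition 2.2 (Approximate total least squares).** Given $A,B$ and $\epsilon\in(0,1)$, find $X$ with $\mathrm{cost}(X)^{1/2}\le(1+\epsilon)\mathrm{OPT}$.

We count arithmetic operations on real numbers. Multiplying a $u\times v$ matrix by a $v\times k$ matrix costs $O(uvk^{\omega-2})$ when $u,v\ge k$. As is customary [CCKW22], we treat a $k\times k$ symmetric eigendecomposition as exact and charge $\tilde O(k^\omega)$ for it. We delete zero rows of $C$ and sort its nonzero entries, so any entry can be read in $\tilde O(1)$ time. We may assume that $\epsilon$ is below a small constant, and it suffices to prove a factor $1+O(\epsilon)$.

## 3 Fast Total Least Squares Algorithm

We reduce the problem in stages, following Algorithm 1. Omitted proofs are in Appendix B.

> **Algorithm 1.**
> 1. If $d\le n$, compute $Z$ by Claim 3.3 and go to step 7.
> 2. Compute the coarse approximation of Claim 3.4. If it already gives $Z$, go to step 7.
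> 3. Draw the test matrix $\Omega$ of Claim 3.5.
> 4. Build the maps $G_a,H_a,\Psi$ of Lemma 3.6.
> 5. Compute $Y$ by Lemma 3.2, and put $\hat Q=\Psi Y$.
> 6. Draw a fresh sparse embedding $S$ with $\tilde O(n/\epsilon)$ rows. Let $Z$ have $n$ orthonormal rows whose span contains the rows of $(SC\hat Q)^\dagger SC$.
> 7. Convert $Z$ to $X$ by Claim 3.1.

It is enough to find a good subspace. The conversion is a variant of the perturbation step in [DSWY19].

**Claim 3.1 (From a subspace to a solution).** *Given $Z\in\mathbb R^{n\times N}$ with orthonormal rows and a number $0<\underline\Delta\le\Delta$, in time $\tilde O(\mathrm{nnz}(C)+Nn^{\omega-1})$ we can find $X$ with*
$$\mathrm{cost}(X)^{1/2}\le\|C(I-Z^\top Z)\|_F+\epsilon\,\mathrm{OPT}.$$

Both regimes lead to a symmetric pencil $Hy=\rho Gy$ with $G\succ0$. Call $Y'\in\mathbb R^{s\times k}$ *$\gamma$-sandwiched at $t$* if $Y'^\top GY'=I$ and its span

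- contains every eigenvector with $\rho\ge t+100\gamma$, and
- lies in the span of the eigenvectors with $\rho>t-100\gamma$.

**Lemma 3.2 (Multilevel eigensolver).** *Let $1/\mathrm{poly}\le\gamma\le10^{-4}$. Let $(H,G)$ be an $s\times s$ pencil with $\|G^{-1}\|\le\mathrm{poly}$ and eigenvalues $2\ge\rho_1\ge\dots\ge\rho_s\ge-1$, where $\rho_k\ge0.1$ and $\rho_{k+1}\le0.9$. Assume the following.*

*(i) There are symmetric $G_a,H_a$ for $0\le a\le h$, with $(H_h,G_h)=(H,G)$ and $2^h=\tilde O(\gamma^{-2})$. With $G_{-1}=H_{-1}=0$, they satisfy*
$$\|G_a-G_{a-1}\|+\|H_a-H_{a-1}\|=\tilde O(2^{-a/2}).$$
*Each can be applied to $k$ vectors in time $2^a\mathcal T$, where $\mathcal T\ge sk^{\omega-1}$.*

*(ii) $\|(H-zG)^{-1}\|=\tilde O(1/\gamma)$ whenever $\mathrm{Re}\,z\in[0.1,0.9]$ and $|\mathrm{Im}\,z|\ge\gamma/2$.*

*Then, in time $\tilde O(\mathcal T/\gamma^2)$ and with probability $0.99$, we can find $Y\in\mathbb R^{s\times k}$ within any prescribed distance $1/\mathrm{poly}$ of a matrix that is $\gamma$-sandwiched at some $t\in[0.1,0.9]$.*

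Thus solving the pencil costs about as much as applying it once. For $d\le n$, row sampling supplies the levels.

**Claim 3.3 (Few responses).** *Let $d\le n$ and $\Delta>0$. In time $\tilde O(\mathrm{nnz}(C)+n^\omega+n^2d^{\omega-2}/\epsilon^2)$ and with probability $0.98$, we can find $Z$ with $\|C(I-Z^\top Z)\|_F^2\le(1+O(\epsilon))\Delta$.*

Now let $d>n$. We first locate the scale of $\lambda_{n+1}$ and separate the large singular values from the rest.

**Claim 3.4 (Coarse approximation).** *Let $\Delta>0$. In time $\tilde O(\mathrm{nnz}(C)+Nn^{\omega-1}/\epsilon)$ and with probability $0.98$, we find $\bar\lambda\in[\Delta/n,12\Delta/n]$ and one of the following. The first possibility is a matrix $Z$ as in Claim 3.3. The second is a number $\mu>\epsilon\bar\lambda$, a matrix $M_0=V_0\Sigma^2V_0^\top$ with orthonormal $V_0\in\mathbb R^{N\times2n}$, and a matrix $V_1\in\mathbb R^{N\times2n}$. Putting*
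$$\nu=\min(\mu,\bar\lambda),\qquad D=\lceil n\bar\lambda/\nu\rceil,\qquad E=C(I-V_1V_0^\top),$$
*these satisfy:*

*(a) $\mu/2\le\lambda_{n+1}\le3\mu$ and $M+\nu I\asymp M_0+\nu I$ in the semidefinite order;*

*(b) $V_1$ has $\tilde O(D)$ nonzero rows, $\|E\|^2\lesssim\nu$, and $\|E\|_F^2\lesssim D\nu$;*

*(c) $K_\nu\preceq O(1)\,(V_0V_0^\top+E^\top E/\nu)$.*

In the second case, fix a small absolute constant $c_0$ and put
$$\gamma=c_0\epsilon\bar\lambda/\nu,\qquad p=\lceil\log_2(2/\gamma)\rceil,\qquad\theta=\mu/p,\qquad L=K_\theta^{\,p}.$$
Here $D$ is the effective dimension and $\gamma\le c_0$ is the accuracy we need. Neither is determined by $n$ and $\epsilon$ alone, but
$$D/\gamma\asymp n/\epsilon,\qquad\gamma n\nu\asymp\epsilon\Delta.\tag{1}$$
The matrix $L$ is an increasing function of $M$, and it suppresses the small eigenvalues so strongly that $\tilde O(D)$ test vectors capture it.

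**Claim 3.5 (Test matrix).** *In time $\tilde O(\mathrm{nnz}(C)+Nn+D)$ and with high probability, we can find a row sampling matrix $S_0$ and a scalar $\beta$ such that $\Omega=\beta[V_0,\nu^{-1/2}E^\top S_0^\top]$ has $s=\tilde O(D)$ columns, $\beta\ge1$, $\|\Omega\|=\tilde O(1)$, and*
$$L^{1/2}\Omega\Omega^\top L^{1/2}+\gamma I\succeq L.$$

We never form $\Omega$ or $L$. The next lemma is the central step. Let $h$ be the least integer with $2^{-h/2}\le\gamma/200$.

**Lemma 3.6 (Multilevel sampling).** *In time $\tilde O(\mathrm{nnz}(C)+Nn+D^2n^{\omega-2}/\gamma^2)$ and with high probability, we can build implicit symmetric matrices $G_a,H_a$ for $0\le a\le h$, and an implicit $N\times s$ matrix $\Psi$, such that*
$$\|G_a-2\gamma I-\Omega^\top L\Omega\|\le2^{-a/2},\qquad\|H_a-\Omega^\top L^2\Omega\|\le2^{-a/2},\qquad\|K_\nu^{1/2}(\Psi-L\Omega)\|\le\gamma.$$
*Applying $G_a$ or $H_a$ to $n$ vectors takes time $\tilde O(2^aD^2n^{\omega-2})$. Applying $\Psi$ takes the same time with $a=h$.*

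The solution of this pencil need not be close to $P_*$, since there may be no gap. It is close once each direction is weighted by its distance from the threshold.

**Claim 3.7 (Analysis of the pencil).** *Lemma 3.2 applies to $(H_h,G_h)$ with $k=n$. Let $Y$ be its output. There are $\tau\in[\lambda_{n+1},\lambda_n]$ with $\mu/2\le\tau\le20\mu$, an orthonormal $Q\in\mathbb R^{N\times n}$, and a basis $\hat Q$ of the span of $\Psi Y$, such that, with $P=QQ^\top$ and $W=|K_\tau-\frac12I|$,*
$$\|W^{1/2}(I-P_*)P\|^2\lesssim\gamma,\qquad\|W^{1/2}P_*(I-P)\|^2\lesssim\gamma,\qquad\|K_\nu^{1/2}(\hat Q-Q)\|\lesssim\gamma.\tag{2}$$

**Claim 3.8 (Approximation ratio).** *Under (2), $\min_{Z'}\|C\hat QZ'-C\|_F^2\le\Delta+O(\gamma n\nu)$.*

**Lemma 3.9 (Running time).** *For $d>n$, Algorithm 1 takes time $\tilde O(\mathrm{nnz}(C)+dn^{\omega-1}/\epsilon+n^\omega/\epsilon^2)$.*

*Proof.* Steps 2, 3, 6 and 7 cost $\tilde O(\mathrm{nnz}(C)+Nn^{\omega-1}/\epsilon)$. Steps 4 and 5 add $\tilde O(D^2n^{\omega-2}/\gamma^2)$, which is $\tilde O(n^\omega/\epsilon^2)$ by (1). ∎

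**Theorem 3.10 (Main Result).** *Given $A\in\mathbb R^{m\times n}$, $B\in\mathbb R^{m\times d}$ and $\epsilon\in(0,1)$, there is an algorithm running in time*
$$\tilde O\Big(\mathrm{nnz}(A)+\mathrm{nnz}(B)+n^\omega+\min(n,d)^{\omega-2}\big(n^2/\epsilon^2+nd/\epsilon\big)\Big)$$
*that, with probability $9/10$, outputs $X$ such that for some $\hat A$,*
$$\|[\hat A,\hat AX]-[A,B]\|_F\le(1+\epsilon)\mathrm{OPT}.$$
*The only exception is when $\mathrm{OPT}=0$ and $AX=B$ has no solution. No such $X$ exists then, and the algorithm achieves any prescribed error $\delta>0$.*

*Proof.* Suppose $\Delta>0$. For $d\le n$, combine Claims 3.3 and 3.1. For $d>n$, Claims 3.7 and 3.8, equation (1), and Fact A.1(c) show that step 6 returns $Z$ with $\|C(I-Z^\top Z)\|_F^2\le(1+O(\epsilon))\Delta$. Apply Claim 3.1 and Lemma 3.9. For $\underline\Delta$ we use $n\bar\lambda/12$ when $d>n$, and half the number $\theta$ of Appendix B.3 when $d\le n$. The failure probabilities sum to less than $1/10$.

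In either regime, the first sketch detects $\Delta=0$, and it then has the same row space as $C$. Let the rows of $[Z_1,Z_2]$ be a basis of this space. If $Z_1X=Z_2$ is solvable, return a solution. Otherwise, extend the space to dimension $n$ and use Appendix B.1 with $\xi=\delta/\|C\|_F$. ∎

**Corollary 3.11 (Low rank approximation).** *For any $C\in\mathbb R^{m\times N}$ and $n<N$, in time $\tilde O(\mathrm{nnz}(C)+Nn^{\omega-1}/\epsilon+n^\omega/\epsilon^2)$ we can find $Z\in\mathbb R^{n\times N}$ with orthonormal rows such that $\|C-CZ^\top Z\|_F\le(1+\epsilon)\mathrm{OPT}$ with probability $9/10$.*

This is the algorithm without its last step.

## 4 Optimal Linear Sketches

A linear sketch of dimension $u$ is a random linear map $\mathbb R^{m\times N}\to\mathbb R^u$, drawn independently of $C$, together with an arbitrary decoder. It can be maintained in one pass over entrywise updates to $C$.

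**Theorem 4.1.** *There is a linear sketch of dimension $\tilde O(n^2/\epsilon^2+nd/\epsilon)$ from which the guarantee of Theorem 3.10 can be achieved. Conversely, there are constants $\epsilon_0,c>0$ such that, for $\epsilon\le\epsilon_0$ and $m\ge cn/\epsilon^2$, every such sketch has dimension $\Omega(n^2/\epsilon^2+nd/\epsilon)$.*

The proof is in Appendix C. Related lower bounds are known for operator norm estimation [LW16] and, in bits, for streaming low rank approximation [Woo14]. We give direct proofs for TLS.

## Appendix A Sketching Tools

**Fact A.1 (Sparse embeddings).** *For each $D\ge1$, there is a random matrix $S$ with $\tilde O(D)$ rows and $\tilde O(1)$ nonzeros per column. For fixed inputs, each of the following holds with probability $0.999$.*

*(a) [Coh16, CNW16] If $\|U\|\le1$ and $\|U\|_F^2\le D$, then $\|U^\top(S^\top S-I)U\|\le1/100$.*

*(b) [CEMMP15] If $D\ge n$, then $\|SC(I-P)\|_F^2$ is within a factor $2$ of $\|C(I-P)\|_F^2$ for all rank-$n$ orthogonal projectors $P$.*

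*(c) [CW13, NN13] If $D\ge n/\epsilon$ and $U$ has $n$ columns, then $Z'=(SU)^\dagger SC$ minimizes $\|UZ'-C\|_F^2$ up to a factor $1+\epsilon$.*

**Fact A.2 (Subspace iteration [MM15]).** *Let $\tilde M=\tilde C^\top\tilde C$ have eigenvalues $\tilde\lambda_i$. Using $\tilde O(1)$ products of $\tilde C$ and $\tilde C^\top$ with $2n$ vectors, with probability $0.99$ we find an orthonormal $O$ with $2n$ columns such that $M_0=\tilde C^\top OO^\top\tilde C$ satisfies*
$$M_0\preceq\tilde M\preceq M_0+2\tilde\lambda_{2n+1}I,\qquad\lambda_i(M_0)\ge\tilde\lambda_i/2\quad(i\le2n).$$

These are the spectral and per-vector guarantees of [MM15] at constant accuracy. The next fact is standard.

**Fact A.3 (Sampled products).** *Let $U_1,U_2$ have the same number of rows, with $\|U_j\|\le u_j$ and $\|U_j\|_F^2\le Du_j^2$, and let $\delta\in(0,1)$. After $\tilde O(1)$ matrix-vector products with each, we can draw a diagonal $\Pi\succeq0$ with $\tilde O(D/\delta^2)$ nonzeros such that, with high probability,*
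$$\|U_1^\top(\Pi-I)U_2\|\le\delta u_1u_2.$$
*The same bound holds for $\Pi=RR^\top$, where $R$ is a normalized Gaussian matrix with $\tilde O(D/\delta^2)$ columns [CNW16].*

*Proof.* Products with Gaussian vectors give all squared row norms within a factor $2$. Sample from the average of the two corresponding distributions, and rescale so that $\mathbb E\Pi=I$. One sample has norm $O(Du_1u_2)$ and matrix variance $O(Du_1^2u_2^2)$. Apply the matrix Bernstein inequality. ∎

We also use two elementary facts. For any vector $v$ and orthogonal projector $P$,
$$v^\top K_xv=\min_y\big(\|C(v-y)\|^2/x+\|y\|^2\big),\tag{3}$$
$$\|C(I-P)\|_F^2\le\Delta+n\|C(I-P)\|^2.\tag{4}$$
For (4), enlarge the range of $P$ by at most $n$ dimensions so that it contains the range of $P_*$.

## Appendix B Omitted Proofs in Section 3

### B.1 Proof of Claim 3.1

Write $Z=[Z_1,Z_2]$, and let $O$ be an orthogonal polar factor of $Z_1$. For every $\xi>0$, the matrix $Z_1+\xi O$ is invertible. Put $X=(Z_1+\xi O)^{-1}Z_2$. The rows of $CZ^\top[Z_1+\xi O,Z_2]$ lie in the row space of $[I,X]$, so
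$$\mathrm{cost}(X)^{1/2}\le\|C(I-Z^\top Z)\|_F+\xi\|C\|_F.$$
Take $\xi=\epsilon\underline\Delta^{1/2}/\|C\|_F$. ∎

### B.2 Proof of Lemma 3.2

**Linear systems.** Fix $z$ as in (ii), with $|z|=O(1)$. Let $F$ be the Hermitian dilation of $H-zG$, and let $\Lambda=\tilde O(1/\gamma)$ bound $\|F^{-1}\|$. By (i), $F=\sum_aF_a$, where $F_a$ is Hermitian, has norm $\tilde O(2^{-a/2})$, and costs $O(2^a\mathcal T)$ to apply.

We solve $iFx_*=b$ for a block $b$ of $k$ vectors. Norms of blocks in this part are Frobenius norms. Put $\sigma=1/(4\Lambda)$ and $x'=(\sigma I+iF)^{-1}b$. Then $\|x'\|\le\|x_*\|$ and $\|x'-x_*\|\le\|x_*\|/4$.

Draw $a$ with probability $\pi_a\propto2^{-a}$, and put $\hat F=\sigma I+iF_a/\pi_a$. This is unbiased for $\sigma I+iF$ and has expected cost $\tilde O(\mathcal T)$. It satisfies $\mathbb E\|\hat Fx\|^2\le\kappa\|x\|^2$ with $\kappa=\tilde O(1)$. Starting from zero, iterate $x\leftarrow x-\alpha(\hat Fx-b)$ with fresh draws and $\alpha=\sigma/(64\kappa)$. The error $e=x-x'$ obeys
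$$\mathbb E\|e_{\rm new}\|^2\le(1-2\alpha\sigma)\|e\|^2+2\alpha^2\kappa(\|e\|^2+\|x'\|^2)\le(1-\alpha\sigma)\|e\|^2+\tfrac{\alpha\sigma}{32}\|x'\|^2.$$
After $O(1/(\alpha\sigma))=\tilde O(\gamma^{-2})$ steps, $\mathbb E\|e\|^2\le\|x'\|^2/16$. Hence $\mathbb E\|x-x_*\|^2\le\|x_*\|^2/4$.

Now compute the exact residual, at cost $O(2^h\mathcal T)$, and repeat. Each round divides the expected squared error by four. Thus any relative accuracy $2^{-\tilde O(1)}$ is reached in expected time $\tilde O(\mathcal T/\gamma^2)$.

**A filter.** For $w\ge\gamma/2$, let $w_j=2^jw$ for $0\le j\le\lceil\log_2(2/w)\rceil$, and define
$$\varphi(x)=\prod_j\Big(1+\frac{2w_jx}{x^2+w_j^2}\Big).$$
Each factor lies in $[1,2]$ for $x\ge0$ and in $[0,1]$ for $x\le0$. The $j$th factor is at least $1.8$ on $[w_j,2w_j]$ and at most $0.2$ on $[-2w_j,-w_j]$. It differs from $1$ by at most $2|x|/w_j$. On $[-2,2]$ we therefore have
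$$\begin{array}{ll}\varphi\ge1.8\ \text{ for }x\ge w,&\varphi\le0.2\ \text{ for }x\le-w,\\ \varphi\ge0.9\ \text{ for }x\ge-w/100,\quad&\varphi\le1.1\ \text{ for }x\le w/100.\end{array}$$
Each factor of $\varphi(G^{-1}H-tI)$ can be applied by solving two systems with $z=t\pm iw_j$.

Apply $\varphi(G^{-1}H-tI)^q$ to a Gaussian $s\times k$ block, where $q$ is a sufficiently large multiple of $\log(mN/\epsilon)$. In a $G$-orthonormal eigenbasis, the result is $\mathrm{diag}(f_i)\,U$, with $f_i=\varphi(\rho_i-t)^q$. Let $U_1$ be the first $k$ rows of $U$ and $U_2$ the rest. Standard Gaussian bounds give $\|U\|,\|U_1^{-1}\|\le\mathrm{poly}$ with high probability. Errors grow by at most $2^{\tilde O(1)}$, so the solver can compute this block to additive error $10^{-q}$.

**Finding the threshold.** Take $w=\gamma/2$. If $\rho_k\ge t$, the $k$th singular value of $\mathrm{diag}(f_i)U$ is at least $1/\mathrm{poly}$. If $\rho_k\le t-\gamma/2$, it is at most $5^{-q}\mathrm{poly}$. Binary search with this test finds $t\in[0.1,0.9]$ such that $\rho_k\ge t-\gamma$ and $\rho_{k+1}\le t+\gamma$.

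**Finding the subspace.** Run the filter at this $t$ with $w=100\gamma$. The span of the result is the graph of the matrix with entries
$$f_j(U_2U_1^{-1})_{ji}/f_i\qquad(i\le k<j).$$
If $\rho_i\ge t+w$, this entry is at most $(1.1/1.8)^q\mathrm{poly}$ in absolute value. If $\rho_j\le t-w$, it is at most $(0.2/0.9)^q\mathrm{poly}$. Setting all these entries to zero gives a sandwiched subspace and moves the span by an arbitrarily small inverse polynomial. The solver's error is also negligible, since the filtered block has least singular value at least $0.9^q/\mathrm{poly}$.

Return a $G$-orthonormal basis of the computed span. There are $\tilde O(1)$ solves in all, and Markov's inequality bounds their errors and total time. ∎

### B.3 Proof of Claim 3.3

Fact A.1(a), applied to an orthonormal basis of the columns of $C$, gives $0.99M\preceq\tilde M\preceq1.01M$ in time $\tilde O(\mathrm{nnz}(C)+n^\omega)$. Put $\theta=\lambda_{n+1}(\tilde M)$ and $R=(\tilde M+\theta I)^{-1/2}$.

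Apply Fact A.3 to $C\tilde M^{\dagger/2}$. For each $a$, it gives a sample of $\tilde O(n2^a)$ rows whose Gram matrix $M_a$ is within a factor $1\pm2^{-a/2}/100$ of $M$. Stop at the first $h$ with $2^{-h/2}\le\epsilon$. Set
$$G_a=R(M_a+\theta I)R,\qquad H_a=\theta R^2,\qquad k=d,\qquad\gamma=\epsilon.$$
Condition (i) of Lemma 3.2 holds with $\mathcal T=\tilde O(n^2d^{\omega-2})$. Condition (ii) holds because $G\asymp I$. The pencil has eigenvalues $\theta/(\lambda_i(M_h)+\theta)$, so $\rho_d\in[0.4,0.6]$. The matrix $R$ maps its eigenvectors to eigenvectors of $M_h$.

Let $Y'$ be sandwiched at $t$. The span of $RY'$ consists of some bottom eigenvectors of $M_h$, together with a subspace of the window $|\rho-t|<100\gamma$. The remaining eigenvectors among the bottom $d$ also lie in this window. Within the window, eigenvalues of $M_h$ differ by a factor $1+O(\epsilon)$. So the trace of $M_h$ on this span is at most $(1+O(\epsilon))\Delta$.

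For a general $Y$, the trace of $M_h+\theta I$ on the span of $RY$ is
$$\theta\,\mathrm{tr}\big((Y^\top HY)^{-1}Y^\top GY\big).$$
We have $Y'^\top HY'\succeq I/20$ and $\theta\lesssim\Delta$. Replacing $Y'$ by the computed $Y$, at distance at most $\epsilon/d$, therefore changes this trace by $O(\epsilon\Delta)$. Let the rows of $Z$ span the orthogonal complement of $RY$. ∎

### B.4 Proofs of Claims 3.4 and 3.5

Draw $S$ from Fact A.1 with parameter $2n/\epsilon$, and let $\tilde M=C^\top S^\top SC$. Part (a), applied to $C(M+\epsilon\Delta I/n)^{-1/2}$, gives
$$\pm(\tilde M-M)\preceq(M+\epsilon\Delta I/n)/100.\tag{5}$$
By part (b), $\tilde\Delta=\sum_{i>n}\tilde\lambda_i$ lies in $[\Delta/2,2\Delta]$. Compute $M_0$ by Fact A.2, and put
$$\mu=\lambda_{n+1}(M_0),\qquad\bar\lambda=\frac2n\Big(\mathrm{tr}\,\tilde M-\sum_{i\le n}\lambda_i(M_0)\Big).$$
Since $n\tilde\lambda_{2n+1}\le\tilde\Delta$, the expression in parentheses lies in $[\tilde\Delta,3\tilde\Delta]$. Thus $\Delta/n\le\bar\lambda\le12\Delta/n$. Also $\tilde\lambda_{2n+1}\le\min(2\mu,\bar\lambda)$.

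If $\mu\le\epsilon\bar\lambda$, let $P$ project onto the top $n$ eigenvectors of $M_0$. Then $\|C(I-P)\|^2\lesssim\epsilon\bar\lambda$, and (4) gives the first outcome.

Otherwise $\nu\ge\epsilon\bar\lambda$, and (a) follows from (5) and Fact A.2. Let $E_0=C(I-V_0V_0^\top)$. By (a) and (4), $\|E_0\|^2\lesssim\nu$ and $\|E_0\|_F^2\lesssim D\nu$. Apply Fact A.3 to $[V_0,\nu^{-1/2}E_0^\top]$. It gives $\Pi$ with $\tilde O(D)$ nonzeros such that
$$\|V_0^\top\Pi V_0-I\|\le1/2,\qquad\|E_0\Pi V_0\|\le\sqrt\nu.$$
Put $V_1=\Pi V_0(V_0^\top\Pi V_0)^{-1}$. Then $V_0^\top V_1=I$ and $\|E_0V_1\|\le2\sqrt\nu$. It follows that $E=E_0-E_0V_1V_0^\top$, which proves (b). Taking $y=V_0V_0^\top v$ in (3) gives
$$v^\top K_\nu v\le\|E_0v\|^2/\nu+\|V_0^\top v\|^2\lesssim\|Ev\|^2/\nu+\|V_0^\top v\|^2,$$
which is (c). The time is dominated by forming $SC$ and by Fact A.2. This proves Claim 3.4.

For Claim 3.5, write (c) as $V_0V_0^\top+E^\top E/\nu\succeq c_1K_\nu$, with $c_1\le1$. Put $\beta^2=(2p+2)/c_1$. Use Fact A.3 to choose $S_0$ with $\|E^\top(S_0^\top S_0-I)E\|\le\nu/\beta^2$. Then $\|\Omega\|^2=O(p)$ and
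$$\Omega\Omega^\top\succeq(2p+2)K_\nu-I.$$
On eigenvectors of $M$ with eigenvalue at least $\theta$, the right side is at least $1$, because $\nu\le p\theta$. On the other eigenvectors it is at least $-1$, and $L$ is at most $2^{-p}\le\gamma/2$. Multiplying by $L^{1/2}$ on both sides proves the claim. ∎

### B.5 Proof of Lemma 3.6

**Base matrices.** Put
$$\Theta=\theta^{1/2}(M_0+\theta I)^{-1/2},\qquad\bar C=\theta^{-1/2}C\Theta,\qquad\Phi=\bar C^\top\bar C+\Theta^2.$$
Then $K_\theta=I-\Theta\Phi^{-1}\Theta$. By Claim 3.4(a) and $\nu\le p\theta$, we have $\|\Phi\|,\|\Phi^{-1}\|=O(p)$. Define
$$J_1=CV_1(\Sigma^2+\theta I)^{-1/2}V_0^\top,\qquad J_2=\nu^{-1/2}E,\qquad J_3=I-\Theta,$$
so that $\bar C=J_1+(\nu/\theta)^{1/2}J_2(I-J_3)$. The *base matrices* are $J_1,J_2,J_3,\Omega$ and their transposes. Each has three properties.

1. Its norm is $\tilde O(1)$, and its squared Frobenius norm is $\tilde O(D)$. For $J_1$, use the identity for $\bar C$ and $\mathrm{rank}(J_1)\le2n$.
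2. An exact matrix-vector product costs $\tilde O(\mathrm{nnz}(C)+Nn+D)$.
3. For $u,v\ge D$, any submatrix with at most $u$ rows and $v$ columns can be applied to $n$ vectors in time $\tilde O(uvn^{\omega-2})$.

The last property holds because $V_0$ is explicit and $V_1$ has only $\tilde O(D)$ nonzero rows. For example, a submatrix of $E$ needs only the same submatrix of $C$, the same rows of $C$ on the support of $V_1$, and the corresponding rows of $V_0$.

Regard all base matrices as square matrices indexed by $[s]\sqcup[N]\sqcup[m]$, padding with zeros. The formulas $\Theta=I-J_3$ and $\Phi=\bar C^\top\bar C+\Theta^2$ extend these two matrices by the identity. Let $\iota$ include the first block, and define
$$\Gamma=\iota\iota^\top+\sum_{J\text{ base}}J^\top J,\qquad\|U\|_\Gamma=\|\Gamma^{1/2}U\|.$$
The matrix $\Gamma$ is block diagonal, with $\|\Gamma\|=\tilde O(1)$ and $\mathrm{tr}\,\Gamma=\tilde O(D)$. It dominates $I$ on the first block. By Claim 3.4(c), it dominates a constant multiple of $K_\nu$ on the second. Every base matrix satisfies $\|JU\|\le\|U\|_\Gamma$.

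**Ladders.** A *ladder* is a sequence $\mathbf U=(U_0,\dots,U_h)$ of matrices with $s$ columns. With $U_{-1}=0$, put
$$|\mathbf U|=\max_a2^{a/2}\|U_a-U_{a-1}\|_\Gamma.$$
If $\|U_a\|_\Gamma\le\delta2^{-a/2}$ for all $a$, then $|\mathbf U|\le3\delta$.

Given a base matrix $J$ and $\delta=1/\tilde O(1)$, define the *compressed product* $\mathbf U'$ by
$$U'_a=\sum_{j=0}^a\Pi_{a,j}\,J(U_j-U_{j-1}).$$
We draw $\Pi_{a,j}$ by Fact A.3 for the pair $\Gamma^{1/2}$ and $J(U_j-U_{j-1})$. The second matrix has only $s$ columns, and its norm is at most $2^{-j/2}|\mathbf U|$. Therefore $\tilde O(D2^{a-j})$ samples ensure that
$$\|(\Pi_{a,j}-I)J(U_j-U_{j-1})\|_\Gamma\le\frac{\delta}{h+1}\,2^{-(a-j)/2}\,2^{-j/2}|\mathbf U|.$$
Summing over $j$ gives
$$\|U'_a-JU_a\|_\Gamma\le\delta2^{-a/2}|\mathbf U|.\tag{6}$$

A *step* is a compressed product or a linear combination of two existing ladders. Consider any $\tilde O(1)$ steps starting from the constant ladder $(\iota,\dots,\iota)$. Every resulting matrix at level $a$ has $\tilde O(D2^a)$ nonzero rows, and it depends only on levels at most $a$.

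The term indexed by $(a,j)$ thus uses a submatrix of $J$ of size
$$\tilde O(D2^{a-j})\times\tilde O(D2^j).$$
By property 3, level $a$ can be applied to $n$ vectors in time $\tilde O(2^aD^2n^{\omega-2})$. Running the same block products backwards applies its transpose in the same time.

To draw $\Pi_{a,j}$, we need the row norms of $J(U_j-U_{j-1})$ and the diagonal of $\Gamma$. Both are estimated from $\tilde O(1)$ Gaussian vectors, using the ladders already built and property 2. Each sample is drawn after the matrices it must approximate are fixed. A union bound therefore covers all steps, and the construction time is as claimed.

**Composing steps.** Call a square matrix $T$ *tame* if both of the following hold.

- (T1) $T=cI+T'$, where $|c|=\tilde O(1)$ and $\|T'v\|\le\tilde O(1)\|v\|_\Gamma$ for all $v$.
- (T2) For every $\delta=1/\tilde O(1)$, we can achieve (6) with $T$ in place of $J$ using $\tilde O(1)$ steps.

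Base matrices and $I$ are tame. Condition (T1) implies $\|Tv\|_\Gamma\le\tilde O(1)\|v\|_\Gamma$. Hence a product of two tame matrices is tame. So is a linear combination of $\tilde O(1)$ uniformly tame matrices with coefficients $\tilde O(1)$.

We claim that $T^q$ is tame for $q=\tilde O(1)$ if $T$ is tame, $\|T\|\le1$, and $|c|\le1$. The identity
$$T^j=c^jI+\sum_{l<j}c^lT^{j-1-l}T'$$
proves (T1). It also gives a common $\kappa=\tilde O(1)$, with $\kappa\ge1$, such that $\|T^jv\|_\Gamma\le\kappa\|v\|_\Gamma$ for all $j\le q$.

Apply (T2) for $T$ repeatedly, with accuracy $\delta'\le1/(6q\kappa)$. After $j$ applications, the ladder is
$$\mathbf U^{(j)}=T^j\mathbf U+\sum_{l\le j}T^{j-l}\mathbf e^{(l)},\qquad\|e^{(l)}_a\|_\Gamma\le\delta'2^{-a/2}|\mathbf U^{(l-1)}|.$$
Induction gives $|\mathbf U^{(j)}|\le2\kappa|\mathbf U|$. The final error at level $a$ is thus at most $2q\kappa^2\delta'2^{-a/2}|\mathbf U|$. This proves the claim.

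**Conclusion.** The matrices $\Theta,\bar C,\bar C^\top,\Phi$ are tame. Choose $\alpha\asymp1/p$ with $\alpha\le1$ and $\alpha\Phi\preceq I$, and put
$$K'=I-\alpha\Theta\sum_{j<q}(I-\alpha\Phi)^j\Theta.$$
For $q=\tilde O(1)$, this is within any prescribed inverse polynomial of $K_\theta$ on the second block. The matrix $I-\alpha\Phi$ is a contraction with scalar part $1-\alpha$, so $K'$ is tame. In turn, $0\preceq K'\preceq I$, and its scalar part is $(1-\alpha)^q$. Hence
$$\Omega^\top K'^p\Omega,\qquad\Omega^\top K'^{2p}\Omega,\qquad K'^p\Omega$$
are tame. Only a constant number of these closure operations are nested, so all the parameters remain polylogarithmic.

Apply (T2) for these three matrices to the constant ladder, with sufficiently small $\delta=1/\tilde O(1)$. For the first two, keep the first block and symmetrize. Adding $2\gamma I$ to the first gives $G_a$, and the second gives $H_a$. For the third, let $\Psi$ be the second block at level $h$. The required bounds follow from the two domination properties of $\Gamma$. ∎

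### B.6 Proof of Claim 3.7

Write $G=G_h$, $H=H_h$, $U=L^{1/2}\Omega$, and $\Xi=H-\Omega^\top L^2\Omega$. Then
$$U^\top U+\gamma I\preceq G\preceq U^\top U+3\gamma I,\qquad\|\Xi\|\le\gamma/200.$$
Put $F=L\Omega G^{-1/2}$, $\hat L=FF^\top$ and $\mathcal H=G^{-1/2}HG^{-1/2}$.

**The pencil approximates $L$.** Claim 3.5 gives $L^{1/2}(UU^\top+\gamma I)^{-1}L^{1/2}\preceq I$. For $x>0$, we have
$$L-L\Omega(U^\top U+xI)^{-1}\Omega^\top L=xL^{1/2}(UU^\top+xI)^{-1}L^{1/2}.$$
Therefore $0\preceq L-\hat L\preceq3\gamma I$, and in particular $\|F\|\le1$.

The same inequality shows that $L\Omega(U^\top U+\gamma I)^{-1}=L^{1/2}(UU^\top+\gamma I)^{-1}U$ has norm at most $1$. Since $\|(U^\top U+\gamma I)G^{-1}\|\le3$,
$$\|L\Omega G^{-1}\|\le3.\tag{7}$$

By Claim 3.4(a), $\lambda_{n+1}(L)\in[e^{-2},3/4]$. Also $\|\mathcal H-F^\top F\|\le1/200$. These give the eigenvalue conditions of Lemma 3.2, and Lemma 3.6 gives (i).

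For (ii), let $Y_+$ contain the $G$-orthonormal eigenvectors with $\rho>1/20$. By (7),
$$\|Y_+\|\le20\|G^{-1}HY_+\|\le20\big(3\|L\Omega Y_+\|+\|Y_+\|/200\big).$$
Since $\|L\Omega Y_+\|\le1$, we obtain $\|Y_+\|\le70$. Now expand
$$(H-zG)^{-1}=\sum_i\frac{y_iy_i^\top}{\rho_i-z}.$$
The terms from $Y_+$ contribute $O(1/\gamma)$. The others contribute at most $20\|G^{-1}\|\le20/\gamma$. This proves (ii).

**An almost invariant subspace.** Let $Y'$ be the sandwiched matrix near $Y$. It lies in the span of $Y_+$, so $\|Y'\|\le70$. Put
$$\bar Y=G^{1/2}Y',\qquad\Lambda=\bar Y^\top\mathcal H\bar Y,\qquad Q'=F\bar Y=L\Omega Y'.$$
The sandwich property gives $\|\mathcal H\bar Y-\bar Y\Lambda\|\le100\gamma$ and $\Lambda\succeq(t-100\gamma)I$. It also gives $u^\top\mathcal Hu\le(t+100\gamma)\|u\|^2$ for $u\perp\bar Y$. In operator norm, (7) then yields
$$\hat LQ'=F\mathcal H\bar Y-L\Omega G^{-1}\Xi Y'=Q'\Lambda+O(\gamma),\qquad Q'^\top Q'=\Lambda+O(\gamma).$$
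Thus $Q'$ is well conditioned. Normalize both $Q'$ and $\Psi Y$ by $(Q'^\top Q')^{-1/2}$, obtaining $Q$ and $\hat Q$. Lemma 3.6 gives the last inequality of (2). Moreover,
$$\|(I-P)LP\|\lesssim\gamma,\qquad Q^\top LQ\succeq(t-O(\gamma))I.$$

Let $v\perp Q$ be a unit vector. Put $u=F^\top v$ and $x=\|u\|^2=v^\top\hat Lv$. Then $u\perp\bar Y$, and $\|G^{-1/2}u\|\le3$ by (7). Hence
$$x^2\le\|\hat Lv\|^2=u^\top F^\top Fu\le(t+100\gamma)x+O(\gamma).$$
Since $t\ge0.1$, it follows that $v^\top Lv\le t+O(\gamma)$.

**Weighted distance.** These bounds show that some $t_*\in[\lambda_{n+1}(L),\lambda_n(L)]$ is within $O(\gamma)$ of $t$. They also give a symmetric $L'=L+O(\gamma)$ that commutes with $P$, is at least $t_*$ on its range, and is at most $t_*$ on its kernel.

Let $P_{\le x}$ and $P_{\ge x}$ be spectral projectors of $L$. The Davis–Kahan $\sin\Theta$ theorem [DK70] gives, for every $g>0$,
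$$\|P_{\le t_*-g}P\|\lesssim\gamma/g,\qquad\|P_{\ge t_*+g}(I-P)\|\lesssim\gamma/g.$$
Sum over the bands $g=2^j\gamma$. Band $j$ contributes $O(2^j\gamma\cdot4^{-j})$ to the squared weighted norm, and the band within $\gamma$ of $t_*$ contributes $O(\gamma)$. This proves the first two inequalities of (2) with $|L-t_*I|$ in place of $W$.

Finally, write $L=f(M)$, where $f(x)=(x/(x+\theta))^p$, and define $\tau$ by $f(\tau)=t_*$. Then $\tau\in[\lambda_{n+1},\lambda_n]$. Since $f(x)\ge e^{-\mu/x}$ and $t_*\le0.95$, we have $\tau\le20\mu$. The function $f$ is increasing, with $f'\gtrsim1/\tau$ on $[\tau/2,2\tau]$. Therefore
$$\Big|\frac{x}{x+\tau}-\frac12\Big|\lesssim|f(x)-t_*|\qquad(x\ge0),$$
which completes the proof. ∎

### B.7 Proof of Claim 3.8

Put $K=K_\tau$ and $r=n\nu/\tau$, so that $r\asymp\min(n,\Delta/\tau)$. Let $R$ and $\hat R$ project onto the spans of $K^{1/2}Q$ and $K^{1/2}\hat Q$. By (2),
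$$Q^\top KQ\succeq(\tfrac12-O(\gamma))I,\qquad\|(I-P)K(I-P)\|\le\tfrac12+O(\gamma).$$
Also $K\preceq2K_\nu$. Hence both spanning matrices have least singular value at least $1/2$, and $\|\hat R-R\|\lesssim\gamma$.

For a rank-$n$ projector $R'$, define its excess by
$$e(R')=\mathrm{tr}\,K(P_*-R')=\|W^{1/2}(R'-P_*)\|_F^2.$$
The equality follows by comparing diagonals in an eigenbasis of $M$. We will show that $e(\hat R)\lesssim\gamma r$.

Let $\|U\|_{(n)}^2$ be the sum of the $n$ largest squared singular values of $U$. If $V$ has rank at most $n$, then $\|UV\|_F\le\|U\|_{(n)}\|V\|$. Since $K\preceq I$ and $\mathrm{tr}\,K(I-P_*)\le\Delta/\tau$,
$$\|K^{1/2}(I-P_*)\|_{(n)}^2\lesssim r,\qquad\|(I-R)K^{1/2}\|_{(n)}^2\lesssim r+e(R).\tag{8}$$
The first bound and (2) give
$$\|W^{1/2}(I-P_*)R\|_F^2\lesssim\|K^{1/2}(I-P_*)\,W^{1/2}(I-P_*)Q\|_F^2\lesssim\gamma r.$$
Next, $(I-R)K^{1/2}P=0$, and $K\succeq\frac12I$ on the range of $P_*$. Taking the inverse only on that range, we get
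$$\|(I-R)P_*W^{1/2}\|_F^2=\|(I-R)K^{1/2}\,(I-P)P_*W^{1/2}K^{-1/2}\|_F^2\lesssim\gamma(r+e(R)).$$
The two left sides sum to $e(R)$. As $\gamma$ is small, $e(R)\lesssim\gamma r$.

To pass to $\hat R$, write $K^{1/2}=\Upsilon K_\nu^{1/2}$, where
$$\Upsilon^2=(M+\nu I)(M+\tau I)^{-1}\preceq K+(\nu/\tau)I.$$
By (8), $\|(I-R)\Upsilon\|_{(n)}^2\lesssim r$. Thus
$$\|\hat R-R\|_F^2\lesssim\|(I-R)\Upsilon\,K_\nu^{1/2}(\hat Q-Q)\|_F^2\lesssim\gamma^2r.$$
The triangle inequality now gives $e(\hat R)\lesssim\gamma r$.

It remains to return from $K$ to $M$. Define the positive semidefinite matrix $\mathcal N$ by
$$v^\top\mathcal Nv=\min_z\|C(v-\hat Qz)\|^2.$$
Its trace is the quantity in the claim. Let $\mathcal S=K^{1/2}(I-\hat R)K^{1/2}$. Using (3) and exchanging the two minimizations,
$$v^\top\mathcal Sv=\min_z(v-\hat Qz)^\top K(v-\hat Qz)=\min_y\Big(\frac{(v-y)^\top\mathcal N(v-y)}{\tau}+\|y\|^2\Big).$$
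Therefore $\mathcal S=\mathcal N(\mathcal N+\tau I)^{-1}$.

The first paragraph of the proof gives $\|\mathcal S\|\le\frac12+O(\gamma)\le\frac34$. Since $K-\mathcal S$ has rank at most $n$, interlacing gives $\lambda_j(\mathcal S)\ge\lambda_{n+j}(K)$, where missing eigenvalues are zero. These nonnegative differences sum to $e(\hat R)$. The function $x/(1-x)$ is $16$-Lipschitz on $[0,3/4]$, so
$$\mathrm{tr}\,\mathcal N\le\Delta+16\tau\,e(\hat R)=\Delta+O(\gamma n\nu).\qquad∎$$

## Appendix C Proof of Theorem 4.1

### C.1 Upper bound

For $d\le n$, store a Gaussian subspace embedding of $C$ with $\tilde O(n/\epsilon^2)$ rows. Solve its low rank approximation problem exactly, and apply Claim 3.1.

For $d>n$, store the two matrices $SC$ from steps 2 and 6. These have $\tilde O(Nn/\epsilon)$ entries. The first also estimates $\|C\|_F$ within a constant factor, which suffices for step 7.

Replace every use of Fact A.3 by its Gaussian version. This needs no row norm estimates, and all the error bounds are unchanged. The columns of $V_1$ now lie in the span of a known Gaussian matrix of width $\tilde O(D)$, and $S_0$ is Gaussian. Each level-$j$ ladder matrix is a known combination of $\iota$ and Gaussian matrices of width $\tilde O(D2^j)$.

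The term $(a,j)$ of a compressed product therefore accesses $C$ only through products $R^\top CR'$. Here $R$ and $R'$ are Gaussian, and the product of their widths is at most
$$\tilde O(D^22^h)=\tilde O(n^2/\epsilon^2).$$

The value of $D$ is not known in advance. So, for each power of two up to this bound, prepare $\tilde O(1)$ independent Gaussian matrices of that width on each side. Store $R^\top CR'$ for every pair whose widths have product at most $\tilde O(n^2/\epsilon^2)$. There are $\tilde O(1)$ such pairs. The decoder runs Algorithm 1, taking an unused matrix of the appropriate width whenever it needs one. ∎

### C.2 Lower bounds

For each input distribution below, averaging lets us fix the randomness of the sketch and decoder. We may take the $u$ measurements to be orthonormal.

**The bound $\Omega(n^2/\epsilon^2)$.** It suffices to treat $d=1$. Appending zero columns to $B$ preserves OPT, and deleting the corresponding columns of $X$ cannot increase its cost.

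Let $v$ be uniform on the unit sphere of $\mathbb R^{n+1}$, and put $\eta=20\epsilon$. Draw the rows of $C$ independently from $\mathcal N(0,I-\eta vv^\top)$. For $m\ge cn/\epsilon^2$, the matrix $M/m$ is within a factor $1\pm\epsilon$ of this covariance with probability $0.99$.

For an output $X$, let $w$ be the unit vector proportional to $(X,-1)$. Then $\mathrm{cost}(X)=w^\top Mw$. A correct output therefore satisfies
$$(1-\epsilon)(1-\eta\langle w,v\rangle^2)\le(1+\epsilon)^3(1-\eta),$$
which implies $\langle w,v\rangle^2\ge3/4$. The decoder achieves this with probability at least $0.8$. A vector independent of $v$ achieves it with probability at most $2^{-n}$.

Let $\mathcal L$ be the measurement matrix. Given $v$, the sketch is centered Gaussian with covariance $I-\eta T_v$, where
$$T_v=\mathcal L(I\otimes vv^\top)\mathcal L^\top,\qquad0\preceq T_v\preceq I.$$
Its Kullback–Leibler divergence from $\mathcal N(0,I)$ is at most $\eta^2\,\mathrm{tr}\,T_v$. The average of this bound over $v$ is $\eta^2u/(n+1)$. By data processing, the average divergence is at least that between Bernoulli variables of means $0.8$ and $2^{-n}$, which is $\Omega(n)$. Hence $u=\Omega(n^2/\epsilon^2)$.

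**The bound $\Omega(nd/\epsilon)$.** Use $m'=\lfloor c'n/\epsilon\rfloor>n$ nonzero rows, where $c'$ is a small constant. Let $O\in\mathbb R^{m'\times n}$ be a uniformly random orthonormal matrix, let $A=\Lambda O$ for a large scalar $\Lambda$, and let $B$ be standard Gaussian. Give $O$ to the decoder for free. What remains is a fixed set of at most $u$ orthonormal measurements of $B$.

With probability $0.99$, $\|B\|_F^2\le100m'd$. We always have $\Delta\le\|(I-OO^\top)B\|_F^2$. By Definition 2.1, a correct output satisfies
$$\Lambda\|X(I+X^\top X)^{-1/2}\|_F\le3\|B\|_F.$$
For sufficiently large $\Lambda$, this forces $\|X\|^2\le\epsilon$. Then $\|AX-B\|_F^2\le(1+\epsilon)^3\Delta$, and the Pythagorean theorem gives
$$\|\Lambda X-O^\top B\|_F^2\le7\epsilon\|B\|_F^2\le700c'nd.\tag{9}$$

Conditioning on the measurements reduces the total variance $nd$ of $O^\top B$ by at most $un/m'$, on average over $O$. If $u\le m'd/200$, then with probability $0.99$ the remaining variance is at least $nd/2$.

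A Gaussian vector $g$ of total variance $V$ and arbitrary mean satisfies $\mathbb Ee^{-x\|g\|^2}\le(1+2xV)^{-1/2}$ for $x\ge0$. Taking $x=1/(2\delta V)$ gives $\Pr[\|g\|^2\le\delta V]\le\sqrt{e\delta}$. Thus (9) has conditional probability at most $\sqrt{1400ec'}$, which is below $1/2$ for small $c'$. This contradicts success probability $9/10$, so $u=\Omega(nd/\epsilon)$. ∎

## References

- [ACW17] H. Avron, K. Clarkson, D. Woodruff. Sharper bounds for regularized data fitting. RANDOM 2017.
- [AM15] A. El Alaoui, M. Mahoney. Fast randomized kernel ridge regression with statistical guarantees. NeurIPS 2015.
- [BWZ16] C. Boutsidis, D. Woodruff, P. Zhong. Optimal principal component analysis in distributed and streaming models. STOC 2016.
- [CCKW22] N. Chepurko, K. Clarkson, P. Kacham, D. Woodruff. Near-optimal algorithms for linear algebra in the current matrix multiplication time. SODA 2022.
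- [CD26] S. Chenakkod, M. Dereziński. Accelerating power method with fast sketching for stronger low-rank approximation. arXiv:2605.09755.
- [CEMMP15] M. Cohen, S. Elder, C. Musco, C. Musco, M. Persu. Dimensionality reduction for k-means clustering and low rank approximation. STOC 2015.
- [CMM17] M. Cohen, C. Musco, C. Musco. Input sparsity time low-rank approximation via ridge leverage score sampling. SODA 2017.
- [CNW16] M. Cohen, J. Nelson, D. Woodruff. Optimal approximate matrix product in terms of stable rank. ICALP 2016.
- [Coh16] M. Cohen. Nearly tight oblivious subspace embeddings by trace inequalities. SODA 2016.
- [CW13] K. Clarkson, D. Woodruff. Low rank approximation and regression in input sparsity time. STOC 2013.
- [DK70] C. Davis, W. Kahan. The rotation of eigenvectors by a perturbation. III. SIAM J. Numer. Anal., 1970.
- [DSWY19] H. Diao, Z. Song, D. Woodruff, X. Yang. Total least squares regression in input sparsity time. NeurIPS 2019; arXiv:1909.12441.
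- [EHJK19] W. E, M. Hutzenthaler, A. Jentzen, T. Kruse. On multilevel Picard numerical approximations for high-dimensional nonlinear parabolic partial differential equations and high-dimensional nonlinear backward stochastic differential equations. J. Sci. Comput., 2019.
- [EPN26] E. Epperly, T. Park, Y. Nakatsukasa. Fast, high-accuracy, randomized nullspace computations for tall matrices. arXiv:2602.16797.
- [GHJ+16] D. Garber, E. Hazan, C. Jin, S. Kakade, C. Musco, P. Netrapalli, A. Sidford. Faster eigenvector computation via shift-and-invert preconditioning. ICML 2016.
- [Gil08] M. Giles. Multilevel Monte Carlo path simulation. Operations Research, 2008.
- [HGN26] I.-B. Haas, M. Giles, Y. Nakatsukasa. A multilevel sketch-and-solve method for overdetermined least squares problems. arXiv:2605.25809.
- [JS19] Y. Jin, A. Sidford. Principal component projection and regression in nearly linear time through asymmetric SVRG. NeurIPS 2019.
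- [LW16] Y. Li, D. Woodruff. Tight bounds for sketching the operator norm, Schatten norms, and subspace embeddings. RANDOM 2016.
- [MM15] C. Musco, C. Musco. Randomized block Krylov methods for stronger and faster approximate singular value decomposition. NeurIPS 2015.
- [NN13] J. Nelson, H. Nguyen. OSNAP: Faster numerical linear algebra algorithms via sparser subspace embeddings. FOCS 2013.
- [NP22] Y. Nakatsukasa, T. Park. A fast randomized algorithm for computing an approximate null space. arXiv:2206.00975.
- [Smo63] S. Smolyak. Quadrature and interpolation formulas for tensor products of certain classes of functions. Dokl. Akad. Nauk SSSR, 1963.
- [Woo14] D. Woodruff. Low rank approximation lower bounds in row-update streams. NeurIPS 2014.
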